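\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\GS}{\mathcal S^*_{\dagger}}
\newcommand{\GSd}{\mathcal S'^*_{\dagger}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

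\begin{document}

\title[A spectral criterion for Wiener amalgam spaces]{A Spectral Criterion for the Discrete Characterisation of Wiener Amalgam Spaces of Ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which uniformly concentrated families of windows give a discrete characterisation of a Wiener amalgam space $W(E,Y)$ of (quasi)analytic ultradistributions. The family need not be a partition of unity. The necessary and sufficient condition is that it stay away from zero wherever the coordinate functions have approximate joint eigenvectors in $E$. The global component $Y$ may be any solid translation invariant quasi-Banach function space, and exponential weights are allowed. We also decide when the characterisation holds without an a priori local condition, and when the family has a concentrated dual family.
\end{abstract}

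\maketitle

\section{Introduction}

A Wiener amalgam space $W(E,Y)$ describes how the local size of $f$, measured in a Banach space $E$, is distributed over $\RR^n$: one fixes a window $\chi$ and asks that $x\mapsto\|fT_x\chi\|_E$ lie in a solid function space $Y$. The general construction is due to Feichtinger \cite{Fei}, who also proved that the translates of $\chi$ can be replaced by a bounded uniform partition of unity; see \cite{Fei26} for a recent survey. Quasi-Banach versions of this and related norm equivalences can be found in \cite{Rau,TPT}. For coorbit spaces, Romero \cite{Rom} treated phase-space covers without compact supports and, by a Wiener type lemma, allowed their sum to be any function bounded between two positive constants. When $E$ consists of (quasi)analytic functions, compactly supported windows are not available. Dimovski and Prangoski \cite[Theorem 3.15]{DP} proved the discrete characterisation in this setting, for uniformly concentrated partitions of unity (UCPUs) made of Gelfand-Shilov functions and for $Y=L^p_\eta$, $1\le p\le\infty$, or $Y=\mathcal C_{\eta,0}$. Their proof uses the factorisation theorem of \cite{DPV}, and hence a condition $(M.2)^*$ on one of the defining sequences. Their discrete space is defined inside a space $E_\loc$ of ultradistributions which are already known to be locally in $E$.

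In this article we replace the partition of unity hypothesis by a condition which is both necessary and sufficient. For a uniformly concentrated family $\Psi=\{\psi_\lambda\}_{\lambda\in\Lambda}$, set
$$
|\Psi|(z):=\sup_{\lambda}|\psi_\lambda(z)|,\qquad d_E(z):=\inf_{\|e\|_E=1}\sum_{j=1}^n\|(t_j-z_j)e\|_E,
$$
where $t_1,\dots,t_n$ are the coordinate functions. Our main result, Theorem \ref{main}, says that the numbers $\|f\psi_\lambda\|_E$ characterise $W(E,Y)$, with equivalent quasi-norms, if and only if
\begin{equation}\label{crit}
\inf_{z\in\Omega_\nu}\big(d_E(z)+|\Psi|(z)\big)>0.
\end{equation}
Here $\nu$ is a weight which bounds the modulation group of $E$, and $\Omega_\nu\subseteq\CC^n$ is the tube on which the elements of $\FF L^1_\nu$ are defined. The same condition imposed only at infinity is equivalent to the equality of the two spaces as sets. The global component may be any solid translation invariant quasi-Banach function space, and $(M.2)^*$ is not needed. The windows need not be ultradifferentiable; for lattice translates of one window our hypotheses are necessary (Corollary \ref{onewindow}).

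Every UCPU satisfies \eqref{crit}, so \cite[Theorem 3.15]{DP} is a special case. If $\nu$ satisfies the Gelfand-Raikov-Shilov condition (see \cite{Gro}), then \eqref{crit} reduces to $\inf_{\RR^n}|\Psi|>0$. For analytic local components this last condition is neither necessary nor sufficient. Nor is it enough in general to test $|\Psi|$ on the approximate point spectrum $\{d_E=0\}$. The proof rests on a localisation of approximate eigenvectors, which requires no inversion in a Banach algebra.

In the last section we return to the Gelfand-Shilov classes and find exactly when the assumption $f\in E_\loc$ can be dropped; for UCPUs it always can. We then study dual families and give examples.

\section{Preliminaries}

We write $T_xf=f(\cdot-x)$, $M_\xi f=e^{2\pi i\xi\,\cdot}f$, $\FF f(\xi)=\int e^{-2\pi it\xi}f(t)\,dt$ and $Q=[-1/2,1/2)^n$. The index $k$ always runs through $\ZZ^n$. The positive constants $C$ and $c$ may change from line to line.

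Let $\{M_p\}_{p\in\NN}$ and $\{A_p\}_{p\in\NN}$ be positive sequences whose first two terms equal $1$. We assume that both satisfy
$$
(M.1)\ \ M_p^2\le M_{p-1}M_{p+1},\quad (M.2)\ \ M_{p+q}\le c_0H^{p+q}M_pM_q,\quad (M.6)\ \ p!\le c_0H^pM_p,
$$
with some $c_0,H\ge1$. The associated function $A(\rho)=\sup_p\ln(\rho^p/A_p)$ satisfies $e^{2A(\rho)}\le c_0e^{A(H\rho)}$, as well as $A(\rho)/\ln\rho\to\infty$ and $A(\rho)=O(\rho)$ as $\rho\to\infty$. The same holds for $M(\rho)$; see \cite{Kom}. Put
$$
\|\varphi\|_h:=\sup_{\alpha\in\NN^n}h^{|\alpha|}\|e^{A(h|\cdot|)}\partial^\alpha\varphi\|_{L^\infty}/M_{|\alpha|}.
$$
The Gelfand-Shilov space $\GS$ consists of the smooth $\varphi$ with $\|\varphi\|_h<\infty$ for every $h>0$ in the Beurling case, and for some $h>0$ in the Roumieu case. Statements for the Roumieu case will be given in parentheses. The space $\GS$ is Montel, and each of its bounded sets is bounded for every (some) $\|\cdot\|_h$; we refer to \cite{PPV} for these and other standard facts. Since $\max\{|t|,|t-x|\}\ge|x|/2$, Leibniz' rule gives $\|\varphi T_x\phi\|_h\le c_0e^{-A(h|x|)}\|\varphi\|_{2Hh}\|\phi\|_{2Hh}$. Hence, for bounded $B\subseteq\GS$ and every (some) $h>0$,
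\begin{equation}\label{decay}
\{e^{A(h|x|)}\varphi T_x\phi\mid\varphi,\phi\in B,\ x\in\RR^n\}\ \text{ is bounded in }\GS.
\end{equation}

We denote by $\Sigma$ the Beurling space with $M_p=A_p=p!$. It consists of the entire functions with $\sup_{|\im z|\le h}e^{h|z|}|\varphi(z)|<\infty$ for all $h$. It is continuously and densely included in every $\GS$, so $\GSd\subseteq\Sigma'$. For $\Sigma$, \eqref{decay} holds with any exponential $e^{a|x|}$ in place of $e^{A(h|x|)}$. We fix three elements of $\Sigma$:
$$
g_0(t):=e^{-\pi|t|^2/2},\qquad g:=g_0^2,\qquad \gamma:=2^{n/2}\int_Qe^{2\pi|u|^2}T_{2u}g\,du.
$$
As $g\gamma=2^{n/2}\int_QT_u(g^2)\,du$, we have $\sum_kT_k(g\gamma)=1$ on $\CC^n$. By \eqref{decay},
\begin{equation}\label{pu}
f=\sum_k(fT_{x+k}g)\,T_{x+k}\gamma,\qquad x\in\RR^n,
\end{equation}
with convergence in $\Sigma$ for $f\in\Sigma$, and weakly in $\Sigma'$ for $f\in\Sigma'$.

A \emph{weight} will mean a locally bounded, Borel measurable, submultiplicative function $\RR^n\to[1,\infty)$. Every weight grows at most exponentially. A positive function is \emph{of class $\dagger$} if it is $O(e^{A(\tau|\cdot|)})$ for some (every) $\tau>0$; class $*$ is defined likewise with $M$. For a weight $\nu$, let $\cA:=\FF L^1_\nu$, with norm $\|\varphi\|_\cA=\|\nu\FF^{-1}\varphi\|_{L^1}$. This is a Banach algebra under pointwise multiplication, translations act on it isometrically, and $\Sigma$ is continuously and densely included in it. Set
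$$
\Omega_\nu:=\{z\in\CC^n\mid |e^{-2\pi i\xi z}|\le\nu(\xi)\text{ for all }\xi\in\RR^n\}.
$$
This is a tube with compact base which contains $\RR^n$. It equals $\RR^n$ under the Gelfand-Raikov-Shilov condition $\nu(m\xi)^{1/m}\to1$, $\xi\in\RR^n$. The formula $\varphi(z)=\int\FF^{-1}\varphi(\xi)e^{-2\pi i\xi z}d\xi$ extends $\varphi\in\cA$ to a uniformly continuous function on $\Omega_\nu$. The extension respects products, and $|\varphi(z)|\le\|\varphi\|_\cA$.

\subsection{Local and global components}

Following \cite{DPPV}, a \emph{TMIB space of class $*-\dagger$} is a translation and modulation invariant Banach space $E$ with continuous dense inclusions $\GS\subseteq E\subseteq\GSd$, for which $\omega_E(x):=\|T_x\|_{\mathcal L(E)}$ is of class $\dagger$ and $\nu_E(\xi):=\|M_{-\xi}\|_{\mathcal L(E)}$ is of class $*$. A \emph{DTMIB space} is the strong dual of a TMIB space. Every such space is also a (D)TMIB space for the test space $\Sigma$ \cite[Remark 3.9]{DP}. By a \emph{local component} we mean a (D)TMIB space for $\Sigma$. If $\nu\ge\nu_E$ is a weight, for example $\nu=\max\{1,\nu_E\}$, then $E$ is an $\cA$-module \cite[Section 3]{DPPV}:
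\begin{equation}\label{module}
e\varphi=\int\FF^{-1}\varphi(\xi)\,M_{-\xi}e\,d\xi,\qquad\|e\varphi\|_E\le\|\varphi\|_\cA\|e\|_E.
\end{equation}
Integrals in $E$ are Bochner integrals in the TMIB case and weak-$*$ integrals in the DTMIB case. Both $\cA$ and $\cA'$ are local components whose modulation groups are bounded by $\nu$. We put $\|f\|_E=\infty$ for $f\in\Sigma'\setminus E$.

A \emph{global component} is a quasi-Banach space $Y$ of measurable functions on $\RR^n$, identified almost everywhere, which contains $\one_Q$ and has the following properties. It is solid: $|F|\le|G|$ and $G\in Y$ imply $F\in Y$ and $\|F\|_Y\le\|G\|_Y$. It is translation invariant, and for some $r\in(0,1]$ and some weight $v$,
$$
\|F+G\|_Y^r\le\|F\|_Y^r+\|G\|_Y^r,\qquad\|T_xF\|_Y\le v(x)\|F\|_Y.
$$
The first inequality is no restriction, by the Aoki-Rolewicz theorem. By completeness and solidity it extends to pointwise infinite sums of non-negative functions. In particular, for $F\ge0$ and all large $a$,
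\begin{equation}\label{Sa}
\|S_aF\|_Y\le C\|F\|_Y,\qquad\text{where}\quad S_aF(x):=\sum_ke^{-a|k|}F(x+k).
\end{equation}
The function $b(x):=\|\one_{x+Q}\|_Y$ satisfies $b(x)\le v(x-u)b(u)$, and hence $1/b(x)\le Cv(-x)$. If $\eta$ is $v$-moderate, examples are given by $L^p_\eta$, $0<p\le\infty$, and by the space $L^\infty_{\eta,0}$ of those $F\in L^\infty_\eta$ for which $F\eta$ vanishes at infinity.

\section{Amalgam spaces}

In this section $E$ is a local component, $\nu\ge\nu_E$ is a weight, and $Y$ is a global component with parameters $r$ and $v$. We work in $\Sigma'$; the other classes are treated in Subsection \ref{classes}.

\subsection{The spaces $E_\loc$ and $W(E,Y)$}

Let $E_\loc$ be the space of all $f\in\Sigma'$ such that $f\chi\in E$ for every $\chi\in\Sigma$. For $f\in\Sigma'$ and $a\ge0$, set
$$
F_f(x):=\|fT_xg\|_E,\qquad F^a_f(x):=\sup_{u\in\RR^n}e^{-a|u-x|}F_f(u).
$$

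\begin{lemma}\label{basic}
${}$
\begin{itemize}
\item[$(i)$] An element $f\in\Sigma'$ lies in $E_\loc$ if and only if $F_f$ grows at most exponentially. In that case $\chi\mapsto f\chi$ is continuous from $\Sigma$ to $E$, and $F_f$ is continuous.
\item[$(ii)$] If $\sum_mF_{f_m}$ grows at most exponentially, then $\sum_mf_m$ converges weakly in $\Sigma'$ to some $f\in E_\loc$, and $f\chi=\sum_mf_m\chi$ absolutely in $E$ for every $\chi\in\Sigma$.
\item[$(iii)$] For $f\in E_\loc$ and $\varphi\in\cA$ there is a unique $f\varphi\in E_\loc$ with $(f\varphi)\chi=(f\chi)\varphi$ for all $\chi\in\Sigma$. Moreover,
\begin{equation}\label{b1}
\|f\varphi\|_E\le\sum_kF_f(x+k)\|\varphi T_{x+k}\gamma\|_\cA,\qquad x\in\RR^n.
\end{equation}
\item[$(iv)$] For every bounded $B\subseteq\Sigma$ and $a\ge0$ there is $C$ such that
\begin{equation}\label{b2}
\|fT_x\chi\|_E\le C\min\{S_aF_f(x),F_f^a(x)\},\qquad f\in E_\loc,\ \chi\in B,\ x\in\RR^n.
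\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
If $f\in E_\loc$, then $\chi\mapsto f\chi$ is continuous by the closed graph theorem. The map $x\mapsto T_xg$ is continuous into $\Sigma$, and each seminorm of $T_xg$ grows at most exponentially. Conversely, if $F_f$ grows at most exponentially, then $f\chi=\sum_k(fT_kg)(\chi T_k\gamma)$ converges absolutely in $E$ by \eqref{decay} and \eqref{module}. This proves $(i)$. The same expansion shows that $\sum_m\|f_m\chi\|_E$ and $\sum_m|\langle f_m,\chi\rangle|$ are finite, which gives $(ii)$.

In $(iii)$, uniqueness follows from \eqref{pu}. For existence, apply $(ii)$ to the elements $f_k=(fT_k(g\gamma))\varphi$ of $E$, which satisfy $F_{f_k}(x)\le\|\varphi\|_\cA F_f(k)\|T_k\gamma\,T_xg\|_\cA$. Their sum has the required property by $(i)$ and \eqref{pu}. Expanding $f\varphi$ by \eqref{pu} gives \eqref{b1}. Finally, $(iv)$ follows from \eqref{b1} and \eqref{decay}.
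\end{proof}

By uniqueness, the product in $(iii)$ makes $E_\loc$ an $\cA$-module, and it agrees with the earlier products when $f\in E$ or $\varphi\in\Sigma$. We define
$$
W(E,Y):=\{f\in E_\loc\mid F_f\in Y\},\qquad\|f\|_W:=\|F_f\|_Y.
$$
Proposition \ref{transfer} will show that this agrees with the definition in \cite{DP}. By \eqref{b2}, $F_f(x)\le CS_aF_f(u)$ for all $u\in x+Q$. Hence \eqref{Sa} yields
\begin{equation}\label{growth}
F_f(x)\le C\|f\|_W/b(x)\le Cv(-x)\|f\|_W.
\end{equation}
Together with Lemma \ref{basic} $(ii)$, this shows that $W(E,Y)$ is complete.

\subsection{Uniformly concentrated families}

\begin{definition}\label{ucf}
A countable family $\Psi=\{\psi_\lambda\}_{\lambda\in\Lambda}\subseteq\cA$ with points $\{y_\lambda\}_{\lambda\in\Lambda}\subseteq\RR^n$ is a \emph{uniformly concentrated family} (UCF) if
\begin{itemize}
\item[$(1)$] the set $\{T_{-y_\lambda}\psi_\lambda\mid\lambda\in\Lambda\}$ is relatively compact in $\cA$;
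\item[$(2)$] $\sup_{x\in\RR^n}|\{\lambda\in\Lambda\mid y_\lambda\in x+\overline Q\}|<\infty$;
\item[$(3)$] $\sum_kv(k)^r\Theta(k)^r<\infty$, where $\Theta(k):=\sup_\lambda\|\psi_\lambda T_{y_\lambda-k}g_0\|_\cA$.
\end{itemize}
\end{definition}

Condition $(3)$ is an envelope condition of the kind used for molecules in \cite{GP,Rom}. Nothing is assumed about $\sum_\lambda\psi_\lambda$. By $(1)$, the function $|\Psi|=\sup_\lambda|\psi_\lambda|$ is uniformly continuous on $\Omega_\nu$. The functions $(T_ug)/g_0$ and $(T_u\gamma)/g_0$, $u\in\overline Q$, form a bounded subset of $\Sigma$, so
\begin{equation}\label{env}
\|\psi_\lambda T_xg\|_\cA+\|\psi_\lambda T_x\gamma\|_\cA\le C\Theta(k)\qquad\text{whenever }y_\lambda\in x+k+\overline Q.
\end{equation}
For $f\in E_\loc$, put
$$
G_f:=\sum_\lambda\|f\psi_\lambda\|_E\one_{y_\lambda+Q},\qquad G_f^a(x):=\sup_\lambda e^{-a|x-y_\lambda|}\|f\psi_\lambda\|_E,
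$$
and define
$$
W_\Psi(E,Y):=\{f\in E_\loc\mid G_f\in Y\},\qquad\|f\|_\Psi:=\|G_f\|_Y.
$$
When $Y=L^p_\eta$, condition $(2)$ shows that $\|f\|_\Psi$ is equivalent to the $\ell^p$ quasi-norm of $\{\|f\psi_\lambda\|_E\,\eta(y_\lambda)\}_\lambda$. When $Y=L^\infty_{\eta,0}$, one obtains $c_0$ in place of $\ell^p$.

\subsection{Approximate eigenvalues}

The function $d_E$ from the introduction is finite and Lipschitz on $\CC^n$. Since $(t_j-z_j-x_j)T_xe=T_x((t_j-z_j)e)$, it satisfies
\begin{equation}\label{dshift}
d_E(z+x)\le\omega_E(x)\omega_E(-x)\,d_E(z),\qquad z\in\CC^n,\ x\in\RR^n.
\end{equation}
Its zero set $\sigma(E)$ is the joint approximate point spectrum of $t_1,\dots,t_n$ on $E$.

\begin{lemma}\label{eval}
Let $z_m\in\CC^n$ and $e_m\in E$ satisfy $\|e_m\|_E=1$ and $\sum_j\|(t_j-z_{m,j})e_m\|_E\to0$.
\begin{itemize}
\item[$(i)$] If $\im z_m$ does not depend on $m$, then $z_m\in\Omega_\nu$.
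\item[$(ii)$] If all $z_m$ lie in $\Omega_\nu$ and $\mathcal K\subseteq\cA$ is relatively compact, then
$$
\sup_{\varphi\in\mathcal K}\sup_{x\in\RR^n}\|e_mT_x\varphi-\varphi(z_m-x)e_m\|_E\to0.
$$
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\im z_m$ is bounded. The identity
$$
M_{-\xi}e-e^{-2\pi i\xi z}e=-2\pi i\sum_j\xi_j\int_0^1e^{-2\pi i(1-s)\xi z}M_{-s\xi}\big((t_j-z_j)e\big)\,ds
$$
shows that $D_m(\xi):=\|M_{-\xi}e_m-e^{-2\pi i\xi z_m}e_m\|_E\to0$ for each $\xi$. Now $(i)$ follows from $|e^{-2\pi i\xi z_m}|\le\nu(\xi)+D_m(\xi)$. In $(ii)$ we have $D_m\le2\nu$, and by \eqref{module} the norm in question is at most $\int|\FF^{-1}\varphi|D_m\,d\xi$. These seminorms in $\varphi$ are bounded by $2\|\varphi\|_\cA$ and tend to zero by dominated convergence. Hence they do so uniformly on $\mathcal K$.
\end{proof}

The next lemma is a form of the projection property of the approximate point spectrum, due to S{\l}odkowski and \.Zelazko \cite{SZ}. We include the standard proof.

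\begin{lemma}\label{proj}
Let $U_1,\dots,U_n$ be commuting bounded operators on a complex normed space $X$. Let $q$ be a seminorm on $X$ such that $q(U_jf)\le Cq(f)$ and $\inf_{\|f\|=1}q(f)=0$. Then there is $w\in\CC^n$ such that
$$
\inf_{\|f\|=1}\Big(q(f)+\sum_j\|(U_j-w_j)f\|\Big)=0.
$$
\end{lemma}

\begin{proof}
Consider the bounded sequences $(f_m)$ in $X$ with $q(f_m)\to0$, modulo those with $\|f_m\|\to0$. They form a non-zero space, normed by $\limsup_m\|f_m\|$, on which $U_1$ acts boundedly. A boundary point $w_1$ of the spectrum of $U_1$ on the completion is an approximate eigenvalue. So for each $\varepsilon>0$ there is such a sequence with $\limsup\|f_m\|=1$ and $\limsup\|(U_1-w_1)f_m\|<\varepsilon$. It follows that the seminorm $q(f)+\|(U_1-w_1)f\|$ satisfies the hypotheses of the lemma for $U_2,\dots,U_n$, and we continue by induction.
\end{proof}

\begin{lemma}\label{nonempty}
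The set $\sigma(E)$ is non-empty, invariant under real translations, and contained in $\Omega_\nu$.
\end{lemma}

\begin{proof}
In view of \eqref{dshift} and Lemma \ref{eval} $(i)$, only the first claim needs proof. Since $\|g^m\|_E\ge c\int g^{m+1}=c(m+1)^{-n/2}$, multiplication by $g$ has spectral radius at least $1$ on $E$. It therefore has an approximate eigenvalue $\mu\ne0$. Apply Lemma \ref{proj} with $q(e)=\|ge-\mu e\|_E$ and $U_je=t_jge$. We obtain $w\in\CC^n$ and unit vectors $e_m$ with $ge_m-\mu e_m\to0$ and $t_jge_m-w_je_m\to0$. Then $\|ge_m\|_E\to|\mu|$ and $(t_j-w_j/\mu)ge_m\to0$, so $w/\mu\in\sigma(E)$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{main}
For a UCF $\Psi$, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] Condition \eqref{crit} holds: $\inf_{z\in\Omega_\nu}(d_E(z)+|\Psi|(z))>0$.
\item[$(ii)$] For every $a>0$ and $\chi\in\Sigma$ there is $C$ such that
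\begin{equation}\label{pointwise}
\|fT_x\chi\|_E\le C\sup_\lambda e^{-a|x-y_\lambda|}\|f\psi_\lambda\|_E,\qquad f\in E_\loc,\ x\in\RR^n.
\end{equation}
\item[$(iii)$] $W_\Psi(E,Y)=W(E,Y)$, with equivalent quasi-norms.
\item[$(iv)$] $\|f\|_W\le C\|f\|_\Psi$ for all $f\in W(E,Y)$.
\end{itemize}
Moreover, $W_\Psi(E,Y)=W(E,Y)$ as sets if and only if
\begin{equation}\label{critinf}
\liminf_{z\in\Omega_\nu,\ |z|\to\infty}\big(d_E(z)+|\Psi|(z)\big)>0.
\end{equation}
The implication $(i)\Rightarrow(ii)$ uses only condition $(1)$ of Definition \ref{ucf}.
\end{theorem}

In particular, the validity of $(iii)$ does not depend on $Y$, as long as $(3)$ holds. The proof uses a special partition of unity. It turns approximate eigenvectors of the bounded multipliers $e^{2\pi it_j}$ into approximate eigenvectors of the $t_j$.

\begin{lemma}\label{special}
For every $\zeta\in\CC^n$ there are $\theta,\rho_1,\dots,\rho_n\in\Sigma$ such that $\sum_kT_k\theta=1$ and
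$$
(t_j-\zeta_j-k_j)T_k\theta=(e^{2\pi it_j}-e^{2\pi i\zeta_j})T_k\rho_j,\qquad k\in\ZZ^n,\ 1\le j\le n.
$$
\end{lemma}

\begin{proof}
First let $n=1$ and put $s(t):=g(t)\sin(\pi t)/(\pi t)$. The function $P:=\sum_kT_ks$ is entire and $1$-periodic, and $P(0)=1$. Hence $\theta_0:=s+(1-P)g\gamma$ belongs to $\Sigma$, vanishes on $\ZZ\setminus\{0\}$, and satisfies $\sum_kT_k\theta_0=1$ on $\CC$. The function $t\theta_0(t)/(e^{2\pi it}-1)$ is entire. By the maximum principle on small discs around the integers, it belongs to $\Sigma$. For general $n$, take $\theta(t):=\prod_j\theta_0(t_j-\zeta_j)$. This gives the identity for $k=0$, and translation gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are five steps.

STEP 1: If $(i)$ holds, then
\begin{equation}\label{sup}
\sup_xF_e(x)\le C\sup_\lambda\|e\psi_\lambda\|_E,\qquad e\in E.
\end{equation}

Let $X$ be the space $E$ with the norm $\|e\|_X:=\sup_xF_e(x)$. Put $q(e):=\sup_\lambda\|e\psi_\lambda\|_E$, and let $U_j$ be multiplication by $e^{2\pi it_j}$. The $U_j$ are commuting isomorphisms of $X$, and $q(U_je)\le Cq(e)$. Suppose that \eqref{sup} fails. Lemma \ref{proj} gives $w\in\CC^n$ and $f_m\in E$ with
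$$
\|f_m\|_X=1,\qquad q(f_m)\to0,\qquad\|(U_j-w_j)f_m\|_X\to0.
$$
Since $U_j$ is an isomorphism, $w_j\ne0$. Write $w_j=e^{2\pi i\zeta_j}$, and take $\theta$ and $\rho_j$ from Lemma \ref{special}.

Choose $x_m$ with $F_{f_m}(x_m)\ge1/2$, and let $\delta_m:=\sup_k\|f_mT_k\theta\|_E$. The norm $\|f_mT_k\theta\,T_{x_m}g\|_E$ is at most $\|g\|_\cA\delta_m$. It is also at most $Ce^{-|k-x_m|}$, by \eqref{decay} and by \eqref{b2} with $a=0$. Therefore
$$
\frac12\le\sum_k\|f_mT_k\theta\,T_{x_m}g\|_E\le C\sum_k\min\{\delta_m,e^{-|k-x_m|}\}\le C\delta_m^{1/2}.
$$
So there are $k_m\in\ZZ^n$ with $\|f_mT_{k_m}\theta\|_E\ge c$, where $c>0$ does not depend on $m$. Put
$$
e_m:=f_mT_{k_m}\theta/\|f_mT_{k_m}\theta\|_E,\qquad z_m:=\zeta+k_m.
$$
By Lemma \ref{special} and \eqref{b2},
$$
\|(t_j-z_{m,j})e_m\|_E\le C\|((U_j-w_j)f_m)T_{k_m}\rho_j\|_E\le C\|(U_j-w_j)f_m\|_X\to0.
$$
Thus $d_E(z_m)\to0$, and $z_m\in\Omega_\nu$ by Lemma \ref{eval} $(i)$. Also $q(e_m)\le Cq(f_m)\to0$. Lemma \ref{eval} $(ii)$, applied to the set in condition $(1)$, gives $q(e_m)-|\Psi|(z_m)\to0$. Hence $|\Psi|(z_m)\to0$, which contradicts $(i)$.

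STEP 2: $(i)\Rightarrow(ii)$.

As in the proof of \cite[Theorem 3.15]{DP}, we separate the near indices from the far ones and absorb the latter. We do this at the level of maximal functions of Peetre's type, following the scheme of \cite{Ryc}. Fix $a>0$, and let $f\in E_\loc$ and $x\in\RR^n$. Apply \eqref{b2} and \eqref{sup} to $e=fT_xg_0\in E$:
$$
F_f(x)=\|eT_xg_0\|_E\le C\sup_uF_e(u)\le C_1\sup_\lambda\|f\psi_\lambda T_xg_0\|_E.
$$
If $|y_\lambda-x|\le R$, the norm on the right is at most $\|g_0\|_\cA e^{aR}G_f^a(x)$. If $|y_\lambda-x|>R$, then by \eqref{b1} it is at most $\varepsilon(R)F_f^a(x)$, where
$$
\varepsilon(R):=\sum_ke^{a|k|}\sup_{\lambda}\sup_{|u|>R}\|(T_{-y_\lambda}\psi_\lambda)\,T_u(g_0T_k\gamma)\|_\cA.
$$
For $\varphi,\chi\in\Sigma$ we have $\|\varphi T_u\chi\|_\cA\to0$ as $|u|\to\infty$. By density, the same holds uniformly for $\varphi$ in any relatively compact subset of $\cA$. So each term of $\varepsilon(R)$ tends to zero as $R\to\infty$. The terms are dominated by the summable sequence $Ce^{a|k|}\|g_0T_k\gamma\|_\cA$. We can therefore fix $R$ with $C_1\varepsilon(R)\le1/2$, and we obtain
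$$
F_f\le C_aG_f^a+\tfrac12F_f^a,
$$
with $C_a$ independent of $f$. Since $G_f^a(u)\le e^{a|u-x|}G_f^a(x)$, and likewise for $F_f^a$, we may replace $F_f$ by $F_f^a$ on the left. Consequently
\begin{equation}\label{absorb}
F_f^a\le2C_aG_f^a,
\end{equation}
provided that $F_f^a$ is finite.

This proviso can be removed. We may assume that $G_f^a$ is finite at one point, and hence everywhere. By Lemma \ref{basic} $(i)$, $F_f^{a'}$ is finite for some $a'\ge a$. Then $F_f(u)\le2C_{a'}G_f^{a'}(u)\le2C_{a'}e^{a|u|}G_f^a(0)$, so $F_f^a$ is finite. Thus \eqref{absorb} holds for all $f\in E_\loc$, and \eqref{pointwise} follows from \eqref{b2}.

STEP 3: $(ii)\Rightarrow(iii)\Rightarrow(iv)$.

For $x\in y_\lambda+Q$, \eqref{b1} and \eqref{env} give $\|f\psi_\lambda\|_E\le C\sum_k\Theta(k)F_f(x-k)$. By $(2)$, $G_f\le C\sum_k\Theta(k)T_kF_f$. By $(3)$, every UCF therefore satisfies $W(E,Y)\subseteq W_\Psi(E,Y)$ and $\|f\|_\Psi\le C\|f\|_W$. If $(ii)$ holds, then $F_f\le CG_f^a\le CS_aG_f$ for all $f\in E_\loc$. Now \eqref{Sa} gives the opposite inclusion and inequality. The implication $(iii)\Rightarrow(iv)$ is trivial.

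STEP 4: $(iv)\Rightarrow(i)$.

Suppose that $z_m\in\Omega_\nu$ and $d_E(z_m)+|\Psi|(z_m)\to0$. Choose unit vectors $e_m$ as in Lemma \ref{eval}. That lemma gives $\varepsilon_m:=\sup_\lambda\|e_m\psi_\lambda\|_E\to0$. Set
$$
x_m:=\re z_m,\qquad f_m:=e_mT_{x_m}g/b(x_m).
$$
If $y_\lambda\in x_m+k+Q$, then $\|f_m\psi_\lambda\|_E\le C\min\{\varepsilon_m,\Theta(k)\}/b(x_m)$ by \eqref{env}, and $b(y_\lambda)\le Cv(k)b(x_m)$. By $(2)$, $(3)$ and dominated convergence,
\begin{equation}\label{n1}
\|f_m\|_\Psi^r\le C\sum_kv(k)^r\min\{\varepsilon_m,\Theta(k)\}^r\to0.
\end{equation}
Next apply Lemma \ref{eval} $(ii)$ to $\{gT_ug\mid u\in Q\}$. These functions have modulus at least $e^{-\pi n/4}$ on $i\RR^n$. So, for large $m$,
\begin{equation}\label{n2}
F_{f_m}(x)\ge c/b(x_m),\qquad x\in x_m+Q.
\end{equation}
Finally, by \eqref{decay}, for every $a>0$ there is $C$ such that
\begin{equation}\label{n3}
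F_{f_m}(x)\le Ce^{-a|x-x_m|}/b(x_m),\qquad x\in\RR^n.
\end{equation}
Hence $f_m\in W(E,Y)$ and $\|f_m\|_W\ge c$. In view of \eqref{n1}, $(iv)$ fails.

STEP 5: The spaces coincide as sets if and only if \eqref{critinf} holds.

Assume \eqref{critinf}. Adjoin the function $g$, with the point $0$, to $\Psi$. This does not change $W_\Psi(E,Y)$ as a set. Since $g$ has no complex zeros, the enlarged UCF satisfies $(i)$, and the spaces coincide.

If \eqref{critinf} fails, we can carry out STEP 4 with $|x_m|\to\infty$. After passing to a subsequence, we may assume that \eqref{n2} holds for all $m\ge1$, and that
$$
\|f_m\|_\Psi\le4^{-m},\qquad|x_m|\ge4^m,\qquad|x_{m+1}|\ge2|x_m|.
$$
From \eqref{n3} and $b(x)\le v(x-x_m)b(x_m)$ we get $F_{f_m}(x)\le Ce^{-|x-x_m|}/b(x)$. Moreover, $2^me^{-|x-x_m|}\le2^{-m}|x_m|e^{-|x-x_m|}\le2^{-m}(1+|x|)$. By Lemma \ref{basic} $(ii)$, $f:=\sum_m2^mf_m$ belongs to $E_\loc$, and
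\begin{equation}\label{slow}
F_f(x)\le C(1+|x|)v(-x).
\end{equation}
Since $\|f_m\psi_\lambda\|_E\le4^{-m}/b(y_\lambda)$, the series $\sum_m2^mf_m\psi_\lambda$ converges in $E$. Its sum is $f\psi_\lambda$, as one sees on multiplying by $\chi\in\Sigma$. Thus $G_f\le\sum_m2^mG_{f_m}$, and $f\in W_\Psi(E,Y)$.

On the other hand, $|x_l-x_m|\ge|x_l|/2$ for $l\ne m$. So, on $x_m+Q$,
$$
F_f\ge2^mF_{f_m}-\sum_{l\ne m}2^lF_{f_l}\ge(c2^m-C)/b(x_m).
$$
If $F_f$ were in $Y$, its quasi-norm would be at least $c2^m-C$ for every $m$. Hence $f\notin W(E,Y)$.
\end{proof}

\begin{corollary}\label{cases}
Let $\Psi$ be a UCF.
\begin{itemize}
\item[$(i)$] If $\sum_\lambda\psi_\lambda=1$ on $\RR^n$, then $\inf_{\Omega_\nu}|\Psi|>0$, so \eqref{crit} holds.
\item[$(ii)$] If $\Omega_\nu=\RR^n$, then \eqref{crit} is equivalent to $\inf_{\RR^n}|\Psi|>0$.
\item[$(iii)$] If $\omega_E$ is bounded, then \eqref{crit} is equivalent to $\inf_{\sigma(E)}|\Psi|>0$.
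\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Let $z\in\Omega_\nu$ and $x=\re z$. By \eqref{env}, $\sum_\lambda\psi_\lambda T_xg$ converges absolutely in $\cA$, and its sum is $T_xg$. Evaluating at $z$ and using $|g(z-x)|\ge1$, we get $1\le\sum_\lambda|\psi_\lambda(z)|\le C\sum_k\min\{|\Psi|(z),\Theta(k)\}$. As $\Theta$ is summable, this bounds $|\Psi|(z)$ from below.

$(ii)$ By Lemma \ref{nonempty}, $d_E=0$ on $\RR^n$.

$(iii)$ Necessity is clear. Conversely, let $d_E(z_m)+|\Psi|(z_m)\to0$ with $z_m\in\Omega_\nu$. We may assume that $\im z_m\to y$. Then $d_E(iy)=0$ by \eqref{dshift}. The points $\re z_m+iy$ lie in $\sigma(E)$, and $|\Psi|$ tends to zero along them by uniform continuity.
\end{proof}

\section{Gelfand-Shilov classes, dual families and examples}

\subsection{Families of class $*-\dagger$}\label{classes}

In this subsection $E$ is a (D)TMIB space of class $*-\dagger$, $\nu=\max\{1,\nu_E\}$, and the weight $v$ of $Y$ is of class $\dagger$. Then $\GS\subseteq\cA$ continuously, and for some (every) $h>0$,
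\begin{equation}\label{summ}
\sum_k\big((1+|k|)v(\pm k)e^{-A(h|k|)}\big)^r<\infty.
\end{equation}
We call $\Psi$ a \emph{UCF of class $*-\dagger$} if it satisfies $(2)$ and $\{T_{-y_\lambda}\psi_\lambda\}_\lambda$ is bounded in $\GS$. These are the first two of the four conditions which define a UCPU in \cite[Definition 3.1]{DP}. Such a family is a UCF: $(1)$ holds because $\GS$ is Montel, and $(3)$ follows from \eqref{decay} and \eqref{summ}.

The spaces in \cite{DP} are defined inside
$$
E^{*,\dagger}_\loc:=\{f\in\GSd\mid f\chi\in E\text{ for all }\chi\in\GS\}\subseteq E_\loc.
$$
For $f\in\GSd\cap E_\loc$ and $\varphi\in\GS$, the usual product $f\varphi$ is the one in Lemma \ref{basic} $(iii)$, by uniqueness. The next result extends parts of \cite[Propositions 3.12 and 4.6]{DP} to our setting.

\begin{proposition}\label{transfer}
${}$
\begin{itemize}
\item[$(i)$] Every $f\in E_\loc$ which satisfies \eqref{slow} belongs to $E^{*,\dagger}_\loc$. In particular, $W(E,Y)\subseteq E^{*,\dagger}_\loc$.
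\item[$(ii)$] Let $\chi\in\GS\setminus\{0\}$. An element $f\in E^{*,\dagger}_\loc$ lies in $W(E,Y)$ if and only if $F_{f,\chi}(x):=\|fT_x\chi\|_E$ lies in $Y$, and $\|F_{f,\chi}\|_Y$ is equivalent to $\|f\|_W$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let $\varphi\in\GS$. By \eqref{decay} and \eqref{summ}, the series $\sum_k\langle fT_kg,\varphi T_k\gamma\rangle$ converges absolutely, and $\sum_k(fT_kg)(\varphi T_k\gamma)$ converges absolutely in $E$. By the Banach-Steinhaus theorem, the first series extends $f$ to an element of $\GSd$. The second then shows that $f\varphi\in E$. The last claim follows from \eqref{growth}.

$(ii)$ The function $F_{f,\chi}$ is continuous by the closed graph theorem. By \eqref{b1} and \eqref{decay}, $F_{f,\chi}(x)\le C\sum_ke^{-A(h|k|)}F_f(x+k)$ for every (some) $h$. With \eqref{summ}, this gives one inequality.

For the other, note that $\chi(\cdot+iy)\not\equiv0$ when $iy\in\Omega_\nu$, by injectivity of $\FF$. Since $\chi$ is uniformly continuous on $\Omega_\nu$ and the base of $\Omega_\nu$ is compact, there is $\delta>0$ with $\inf_{z\in\Omega_\nu}\sup_k|\chi(z-\delta k)|>0$. Write $x=u+\delta l$ with $u\in\delta Q$ and $l\in\ZZ^n$. Apply \eqref{pointwise} for the family $\{T_{\delta k}\chi\}_k$ to $T_{-u}f$ at the point $\delta l$. As $\omega_E$ is locally bounded, we obtain $F_f(x)\le C\sum_ke^{-a\delta|k|}F_{f,\chi}(x+\delta k)$. It remains to take $a$ large.
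\end{proof}

Thus $Y=L^p_\eta$ and $Y=L^\infty_{\eta,0}$ give the spaces $W(E,L^p_\eta)$ and $W(E,\mathcal C_{\eta,0})$ of \cite{DP}. The discrete space of that paper is $W_\Psi(E,Y)\cap E^{*,\dagger}_\loc$. We also consider the space defined with no local condition,
$$
\widetilde W_\Psi(E,Y):=\{f\in\GSd\mid f\psi_\lambda\in E\text{ for all }\lambda,\ G_f\in Y\}.
$$
Let $I_\Psi$ be the ideal of all finite sums $\sum_\lambda\phi_\lambda\psi_\lambda$ with $\phi_\lambda\in\GS$.

\begin{theorem}\label{gs}
Let $\Psi$ be a UCF of class $*-\dagger$.
\begin{itemize}
\item[$(i)$] The identity $W_\Psi(E,Y)\cap E^{*,\dagger}_\loc=W(E,Y)$ holds with equivalent quasi-norms if and only if \eqref{crit} holds. It holds as an identity of sets if and only if \eqref{critinf} holds.
\item[$(ii)$] The identity $\widetilde W_\Psi(E,Y)=W(E,Y)$ holds with equivalent quasi-norms if and only if \eqref{crit} holds and $I_\Psi$ is dense in $\GS$. Both conditions are satisfied when $\sum_\lambda\psi_\lambda=1$.
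\item[$(iii)$] In the Roumieu case, and in the Beurling case when $\liminf_{\rho\to\infty}M(\rho)/\rho=0$, condition \eqref{crit} is equivalent to $\inf_{\RR^n}|\Psi|>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part $(i)$ follows from Theorem \ref{main} and Proposition \ref{transfer} $(i)$, since the element constructed in STEP 5 satisfies \eqref{slow}.

Assume the identity in $(ii)$. Then \eqref{crit} holds by Theorem \ref{main}. If $f\in\GSd$ annihilates $I_\Psi$, then all $f\psi_\lambda$ vanish, so $f=0$. Hence $I_\Psi$ is dense.

Conversely, assume both conditions and let $f\in\widetilde W_\Psi(E,Y)$. Since $\|f\psi_\lambda\|_E\le\|G_f\|_Y/b(y_\lambda)$, the function $G_f^a$ is finite for some $a>0$. For $\varphi\in I_\Psi$ we have $f\varphi\in E$ and $\|f\varphi\psi_\lambda\|_E\le\|\varphi\|_\cA\|f\psi_\lambda\|_E$. So \eqref{pointwise} gives
$$
\|f\varphi T_xg_0\|_E\le C\|\varphi\|_\cA G_f^a(x),\qquad\varphi\in I_\Psi,\ x\in\RR^n.
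$$
Fix $x$, and let $\varphi$ run through a net in $I_\Psi$ which converges to $T_xg_0$ in $\GS$. The net $f\varphi T_xg_0$ is Cauchy in $E$ and converges weakly to $fT_xg$ in $\GSd$. Hence $F_f(x)\le CG_f^a(x)\le Ce^{a|x|}G_f^a(0)$. By Lemma \ref{basic} $(i)$, $f\in E_\loc$, and Theorem \ref{main} applies. The opposite inclusion follows from $(i)$.

If $\sum_\lambda\psi_\lambda=1$, then \eqref{crit} holds by Corollary \ref{cases} $(i)$. Also $\sum_\lambda\varphi\psi_\lambda$ converges to $\varphi$ in $\GS$, by \eqref{decay} and $(2)$, so $I_\Psi$ is dense.

For $(iii)$, let $z\in\Omega_\nu$. The bound $\nu\le Ce^{M(\tau|\cdot|)}$ gives $2\pi|\im z|\le\tau\liminf_{\rho\to\infty}M(\rho)/\rho$. This lower limit is finite, and $\tau$ is arbitrary in the Roumieu case. So $\Omega_\nu=\RR^n$ in both cases, and we apply Corollary \ref{cases} $(ii)$.
\end{proof}

\begin{corollary}\label{gevrey}
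Let $M_p=p!^s$, $s\ge1$, and let $\Psi$ be a UCF of class $*-\dagger$. Except in the Beurling case with $s=1$, we have $\widetilde W_\Psi(E,Y)=W(E,Y)$ with equivalent quasi-norms if and only if $\inf_{\RR^n}|\Psi|>0$. In the exceptional case, it suffices that $\inf_{|\im z|\le h}|\Psi|(z)>0$ for every $h>0$.
\end{corollary}

\begin{proof}
By Theorem \ref{gs}, we only need to show that the stated conditions make $I_\Psi$ dense. Let $f\in\GSd$ satisfy $f\psi_\lambda=0$ for all $\lambda$. Put $\nu_h(\xi):=e^{h|\xi|^{1/s}}$ and $\cA_h:=\FF L^1_{\nu_h}$. For some (every) $h>0$ we have $\langle f,M_{-\xi}\chi\rangle=O(\nu_h(\xi))$ for all $\chi\in\Sigma$. The formula
$$
\langle f\chi,\varphi\rangle=\int\FF^{-1}\varphi(\xi)\langle f,M_{-\xi}\chi\rangle\,d\xi,\qquad\varphi\in\GS,
$$
shows that $f\in(\cA_h')_\loc$. It also shows that the product of $f$ with an element of $\GS\cap\cA_h$, formed in $(\cA'_h)_\loc$, is the usual one.

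For every (every small) $h$, the functions $\FF^{-1}T_{-y_\lambda}\psi_\lambda$ are equicontinuous and bounded by $C/\nu_{2h}$, so $(1)$ holds in $\cA_h$. The tube $\Omega_{\nu_h}$ is $\RR^n$ if $s>1$, and $\{|\im z|\le h/(2\pi)\}$ if $s=1$. Thus $|\Psi|$ is bounded below on it; in the Roumieu case with $s=1$ we decrease $h$ and use uniform continuity. Now \eqref{pointwise}, for the local component $\cA_h'$, gives $f=0$.
\end{proof}

\begin{remark}
In the exceptional case, density of $I_\Psi$ implies that the $\psi_\lambda$ have no common zero in $\CC^n$. The preceding proof gives the converse for lattice translates of one window. We do not decide the converse for general families.
\end{remark}

\subsection{Dual families}

We return to an arbitrary weight $\nu$ and global component $Y$. The families which work for all local components at once are those which satisfy a corona condition. For them we obtain a reconstruction formula, which was proved in \cite[Lemma 4.3]{DP} for the integer translates of a factor of a partition of unity.

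\begin{theorem}\label{dual}
For a UCF $\Psi$, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] $\inf_{\Omega_\nu}|\Psi|>0$.
\item[$(ii)$] $W_\Psi(E,Y)=W(E,Y)$, with equivalent quasi-norms, for every local component $E$ with $\nu_E\le\nu$.
\item[$(iii)$] For every $a>0$ there are $\phi_\lambda\in\cA$ and $C$ such that $\sum_\lambda\phi_\lambda\psi_\lambda=1$ on $\Omega_\nu$ and $\|\phi_\lambda T_xg_0\|_\cA\le Ce^{-a|x-y_\lambda|}$ for all $\lambda$ and $x$.
\end{itemize}
If they hold, $a$ is large and $\nu_E\le\nu$, then
$$
\Big\|\sum_\lambda e_\lambda\phi_\lambda\Big\|_W\le C\Big\|\sum_\lambda\|e_\lambda\|_E\one_{y_\lambda+Q}\Big\|_Y
$$
whenever $e_\lambda\in E$ and the right side is finite. Moreover, $f=\sum_\lambda(f\psi_\lambda)\phi_\lambda$ for all $f\in W(E,Y)$. The series converge as in Lemma \ref{basic} $(ii)$.
\end{theorem}

\begin{proof}
For $z\in\Omega_\nu$, the evaluation $\delta_z$ is a non-zero element of $\cA'$ with $(t_j-z_j)\delta_z=0$. So $d_{\cA'}=0$ on $\Omega_\nu$, and Theorem \ref{main} gives $(i)\Leftrightarrow(ii)$. If $(iii)$ holds, then $|\phi_\lambda(z)|\le Ce^{-a|\re z-y_\lambda|}$ on $\Omega_\nu$, and $(2)$ gives $1\le C|\Psi|(z)$.

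Assume $(i)$. By \eqref{pointwise} for $E=\cA'$,
$$
|\langle u,T_kg\rangle|\le\|g_0\|_\cA\|uT_kg_0\|_{\cA'}\le C_1\sup_\lambda e^{-a|k-y_\lambda|}\|u\psi_\lambda\|_{\cA'},\qquad u\in\cA'.
$$
By the Hahn-Banach theorem, $T_kg$ lies in the closure in $\cA$ of the set of finite sums $\sum_\lambda\phi_{k,\lambda}\psi_\lambda$ with $\sum_\lambda e^{a|k-y_\lambda|}\|\phi_{k,\lambda}\|_\cA\le C_1$. Choose such sums so that the errors $R_k:=T_kg-\sum_\lambda\phi_{k,\lambda}\psi_\lambda$ satisfy $\|\gamma\|_\cA\sum_k\|R_k\|_\cA\le1/2$. Put $R:=\sum_kR_kT_k\gamma$. Then $1-R$ is invertible in $\CC\oplus\cA$, and we set
$$
\phi_\lambda:=(1-R)^{-1}\sum_k\phi_{k,\lambda}T_k\gamma.
$$
Since $\sum_kT_k(g\gamma)=1$, we have $\sum_\lambda\phi_\lambda\psi_\lambda=1$ on $\Omega_\nu$. By \eqref{decay},
$$
\|\phi_\lambda T_xg_0\|_\cA\le C\sum_ke^{-a|k-y_\lambda|}e^{-(a+1)|x-k|}\le Ce^{-a|x-y_\lambda|}.
$$
This proves $(iii)$.

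Finally, let $G:=\sum_\lambda\|e_\lambda\|_E\one_{y_\lambda+Q}\in Y$. Then $\sum_\lambda F_{e_\lambda\phi_\lambda}\le CS_aG$. For large $a$ this grows at most exponentially, because $\|e_\lambda\|_E\le\|G\|_Y/b(y_\lambda)$. Lemma \ref{basic} $(ii)$ and \eqref{Sa} give the convergence and the estimate. The series $\sum_\lambda\phi_\lambda\psi_\lambda T_xg_0$ converges to $T_xg_0$ in $\cA$. Multiplying it by $fT_xg_0$, we see that both sides of the reconstruction formula have the same product with every $T_xg$. By \eqref{pu}, they are equal.
\end{proof}

\begin{corollary}\label{onewindow}
Fix $\nu$, $v$ and $r$. Let $\psi\in\cA$, let $\Lambda$ be a lattice in $\RR^n$, and let $\Psi=\{T_\lambda\psi\}_{\lambda\in\Lambda}$ with $y_\lambda=\lambda$. Then $W_\Psi(E,Y)=W(E,Y)$, with equivalent quasi-norms, for all $E$ with $\nu_E\le\nu$ and all $Y$ with parameters $r,v$, if and only if $\sum_kv(k)^r\|g_0T_k\psi\|_\cA^r<\infty$ and the functions $T_\lambda\psi$ have no common zero in $\Omega_\nu$.
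\end{corollary}

\begin{proof}
Conditions $(1)$ and $(2)$ are automatic, the summability condition is $(3)$, and $|\Psi|$ is continuous and $\Lambda$-periodic. By Theorem \ref{dual}, only the necessity of $(3)$ remains. Take $E=\cA$, $Y=L^r_v$ and $f=g_0^{1/2}\in W(E,Y)$. Then $\sum_\lambda v(\lambda)^r\|fT_\lambda\psi\|_\cA^r<\infty$. The functions $(T_ug_0)/f$ are bounded in $\Sigma$ for $u$ in a bounded set. Hence $v(k)\|g_0T_k\psi\|_\cA\le Cv(\lambda)\|fT_\lambda\psi\|_\cA$ when $\lambda$ is a lattice point nearest to $k$, and $(3)$ follows.
\end{proof}

\subsection{Examples}

Let $n=1$ and $\nu(\xi)=e^{2\pi|\xi|}$, so that $\Omega_\nu=\{|\im z|\le1\}$. For $\alpha\ge0$, consider the UCF
$$
\Psi_\alpha:=\{(\cosh2\pi\alpha-\cos2\pi t)\,T_kg\}_{k\in\ZZ},\qquad y_k=k.
$$
Its common zeros are the points of $\ZZ\pm i\alpha$. For $\alpha>0$, its members are positive on $\RR$ and their sum lies between two positive constants.

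\begin{example}
\emph{The condition $\inf_\RR|\Psi|>0$ is neither necessary nor sufficient.} Let $E_+:=\FF L^2_\nu$ and $E_-:=\FF L^2_{1/\nu}$. Both have $\omega_E=1$ and $\nu_E=\nu$.

The space $E_+$ is the Hardy space of the strip $|\im z|<1$, and its norm is equivalent to $\|e(\cdot+i)\|_{L^2}+\|e(\cdot-i)\|_{L^2}$. Hence $d_{E_+}(z)\ge c(1-|\im z|)$. By Lemma \ref{nonempty} and reflection invariance, $\sigma(E_+)=\{|\im z|=1\}$. The space $E_-$ contains $\delta_z$ for $|\im z|<1$, so $\sigma(E_-)=\Omega_\nu$.

By Corollary \ref{cases} $(iii)$, $\Psi_\alpha$ characterises $W(E_+,Y)$ if and only if $\alpha\ne1$. This includes $\Psi_0$, all of whose members vanish on $\ZZ$. It characterises $W(E_-,Y)$ if and only if $\alpha>1$.
\end{example}

\begin{example}
\emph{In general, \eqref{crit} cannot be replaced by $\inf_{\sigma(E)}|\Psi|>0$.} Let $\eta(t)=e^{-|t|}$ and $E:=E_-\cap L^2_\eta$, with the sum of the two norms. This is a TMIB space (see \cite[Subsection 4.2]{DP}), $\nu_E\le\nu$, and $L^2\subseteq E$ continuously.

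Suppose that $z\notin\RR$ and that $(t-z)e_m\to0$ in $E$ for unit vectors $e_m$. Then $e_m\to0$ in $L^2_\eta$, so $ge_m\to0$ in $L^2$ and hence in $E$. But Lemma \ref{eval} gives $\|ge_m\|_E\to|g(z)|\ne0$. Thus $\sigma(E)=\RR$.

Now let $0<\alpha<1$, and define $u_\varepsilon\in\Sigma$ by $\FF^{-1}u_\varepsilon(\xi)=e^{-2\pi\alpha\xi}g(\varepsilon\xi)$. As $\varepsilon\to0$, we have $u_\varepsilon\to\delta_{i\alpha}$ and $(t-i\alpha)u_\varepsilon\to0$ in $E_-$. For each $u\in\Sigma$, $\|T_xu\|_E\to\|u\|_{E_-}$ as $|x|\to\infty$. Testing $d_E$ with $T_xu_\varepsilon$, we conclude that $d_E(x+i\alpha)\to0$ as $|x|\to\infty$. So $\Psi_\alpha$ violates \eqref{critinf}, and $W_{\Psi_\alpha}(E,Y)\ne W(E,Y)$, although $\inf_{\sigma(E)}|\Psi_\alpha|>0$.
\end{example}

\begin{example}
\emph{Compactness in $(1)$ cannot be weakened to boundedness.} Take now $\nu=v=1$, $r=1$, $E=\FF L^1$ and $Y=L^\infty$. The Wiener algebra $A(\mathbb T)$ does not admit norm-controlled inversion (see \cite{Nik}): there are $\delta>0$ and $1$-periodic functions $u_m$, $m\ge0$, with $\|u_m\|_{A(\mathbb T)}\le1$, $|u_m|\ge\delta$ and $\|1/u_m\|_{A(\mathbb T)}\to\infty$.

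Choose $\beta\in\mathcal C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and $\beta_0\in\mathcal C_c^\infty(-1,1)$ with $\sum_kT_k\beta_0=1$. The family $\psi_k:=u_{|k|}T_{4k}\beta$, $y_k=4k$, is bounded in $\cA$, satisfies $(2)$ and $(3)$, and has $|\Psi|\ge\delta$ on $\RR$. For $f_m:=(T_{4m}\beta_0)/u_m$ we have $\|f_m\|_\Psi=\|\beta_0\|_E$. The Fourier coefficients of $1/u_m$ are the values of $\FF f_m$ on $\ZZ$, and $f_m=f_mT_{4m}\beta$. Together with \eqref{b1}, this gives $\|1/u_m\|_{A(\mathbb T)}\le C\|f_m\|_E\le C\|f_m\|_W$. So statement $(iv)$ of Theorem \ref{main} fails, although \eqref{crit} holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{DPV} A. Debrouwere, B. Prangoski, J. Vindas, \emph{Factorization in Denjoy-Carleman classes associated to representations of $(\RR^d,+)$}, arXiv:2006.04861.

\bibitem{DPPV} P. Dimovski, S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{Translation-modulation invariant Banach spaces of ultradistributions}, J. Fourier Anal. Appl. 25 (2019), 819--841.

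\bibitem{DP} P. Dimovski, B. Prangoski, \emph{Wiener amalgam spaces of quasianalytic ultradistributions}, arXiv:2210.11303.

\bibitem{Fei} H. G. Feichtinger, \emph{Banach convolution algebras of Wiener type}, in: Functions, Series, Operators (Budapest, 1980), North-Holland, Amsterdam, 1983, 509--524.

\bibitem{Fei26} H. G. Feichtinger, \emph{The concept of Wiener amalgam spaces}, arXiv:2606.29217.

\bibitem{Gro} K. Gr\"ochenig, \emph{Weight functions in time-frequency analysis}, arXiv:math/0611174.

\bibitem{GP} K. Gr\"ochenig, M. Piotrowski, \emph{Molecules in coorbit spaces and boundedness of operators}, Studia Math. 192 (2009), 61--77.

\bibitem{Kom} H. Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25--105.

\bibitem{Nik} N. Nikolski, \emph{In search of the invisible spectrum}, Ann. Inst. Fourier 49 (1999), 1925--1998.

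\bibitem{PPV} S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{On quasianalytic classes of Gelfand-Shilov type. Parametrix and convolution}, J. Math. Pures Appl. 116 (2018), 174--210.

\bibitem{Rau} H. Rauhut, \emph{Wiener amalgam spaces with respect to quasi-Banach spaces}, Colloq. Math. 109 (2007), 345--362.

\bibitem{Rom} J. L. Romero, \emph{Characterization of coorbit spaces with phase-space covers}, J. Funct. Anal. 262 (2012), 59--93.

\bibitem{Ryc} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{SZ} Z. S{\l}odkowski, W. \.Zelazko, \emph{On joint spectra of commuting families of operators}, Studia Math. 50 (1974), 127--148.

\bibitem{TPT} J. Toft, C. Pfeuffer, N. Teofanov, \emph{Norm estimates for a broad class of modulation spaces, and continuity of Fourier type operators}, arXiv:2407.10503.

\end{thebibliography}

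\end{document}
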